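\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\barr}{\bar{\mathrm r}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title[On epimorphisms that preserve intersections of subgroups]
{On epimorphisms of free and surface groups that preserve intersections of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a free group of finite rank at least 3 or the fundamental group of a
closed surface with $\chi\le -2$, and let $H,K$ be finitely generated subgroups
of infinite index in $L$. We prove that every homomorphism with noncyclic image
from $L$ to a torsion-free hyperbolic group can be precomposed with an
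automorphism of $L$ so that it becomes injective on $H$ and $K$ and preserves
their generalized intersection. This extends a theorem of Ivanov, in which $L$ is
free and the target is the free group $F_2$ of rank 2. We deduce that the infinite
finitely generated groups which always admit such epimorphisms onto $F_2$ are
exactly the nonabelian free groups and the surface groups with $\chi\le-2$.
\end{abstract}

\maketitle

\section{Introduction}

Small cancellation theory produces many quotients of a free or hyperbolic group in
which given elements and subgroups survive, see \cite{Min}, \cite{Ol}. These
quotients are built to suit the subgroups. Here we ask what can be preserved when
the quotient group is prescribed in advance.

For subgroups $H,K$ of a group $L$, call a double coset $HgK$ {\em essential} if
$H\cap gKg^{-1}\ne1$, and let $S(H,K)$ be a set of representatives of the
essential double cosets. The subgroups $H\cap sKs^{-1}$, $s\in S(H,K)$, make up the
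{\em generalized intersection} of $H$ and $K$, studied by Walter Neumann \cite{WN}.
We say that a homomorphism $\eta:L\to G$ is {\em conservative for} $(H,K)$ if
\begin{itemize}
\item[(C1)] $\eta$ is injective on $H$ and on $K$;
\item[(C2)] the map $HgK\mapsto\eta(H)\eta(g)\eta(K)$ is a bijection from the
essential double cosets of $H,K$ in $L$ to those of $\eta(H),\eta(K)$ in $G$;
\item[(C3)] $\eta(H\cap sKs^{-1})=\eta(H)\cap\eta(s)\eta(K)\eta(s)^{-1}$ for all
$s\in S(H,K)$.
\end{itemize}

Ivanov \cite{Iv} proved that if $H,K$ are finitely generated subgroups of a free
group, both of infinite index in their {\em generalized join}
$L=\gp{H,K,S(H,K)}$, then some epimorphism of $L$ onto the free group $F_2$ of
rank 2 is conservative for $(H,K)$. We show that $F_2$ can be replaced by any
noncyclic torsion-free hyperbolic quotient of $L$, that the epimorphism can be
prescribed up to an automorphism of $L$, and that $L$ can be a surface group.
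Surfaces are connected and need not be orientable.

\begin{theorem}\label{Th1}
Let $L$ be a free group of finite rank at least $3$ or the fundamental group of a
closed surface of Euler characteristic $\chi\le-2$. Then there is a sequence
$\ph_1,\ph_2,\dots$ of automorphisms of $L$ with the following property.

Suppose that $G$ is a torsion-free hyperbolic group, $\zeta:L\to G$ is a
homomorphism with noncyclic image, $H,K$ are finitely generated subgroups of
infinite index in $L$, and $E\subset L$ is finite. Then, for all sufficiently large
$j$, the homomorphism $\eta=\zeta\ph_j$ is conservative for $(H,K)$ and injective on
the set $HEK$, and the subgroups $\eta(H)$, $\eta(K)$ are quasiconvex in $G$.
\end{theorem}

Since the conclusion holds for all large $j$, any finite number of subgroups can be
treated at once. Informally, every finite configuration of finitely generated
subgroups of infinite index in $L$ is reproduced in every noncyclic torsion-free
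hyperbolic quotient of $L$. For the target $F_2$, the list of groups $L$ is complete
once $F_2$ itself is added.

\begin{theorem}\label{Th2}
For an infinite finitely generated group $L$, the following are equivalent.
\begin{itemize}
\item[(1)] For all finitely generated subgroups $H,K$ of infinite index in $L$, some
epimorphism $L\to F_2$ is conservative for $(H,K)$.
\item[(2)] For every finitely generated subgroup $H$ of infinite index in $L$, some
epimorphism $L\to F_2$ is injective on $H$.
\item[(3)] $L$ is a nonabelian free group or the fundamental group of a closed
surface with $\chi\le-2$.
\end{itemize}
\end{theorem}

In the setting of \cite{Iv}, the number of generators is the only constraint on the
target.

\begin{corollary}\label{Cor}
Let $H,K$ be finitely generated subgroups of a free group, and let $L$ be either
$\gp{H,K}$ or $\gp{H,K,S(H,K)}$. Suppose that $L$ has rank $n\ge3$ and that $H,K$
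have infinite index in $L$. A noncyclic torsion-free hyperbolic group $G$ is the
image of $L$ under an epimorphism conservative for $(H,K)$ if and only if $G$ can be
generated by $n$ elements. The epimorphism $\eta$ can be chosen so that
$\eta(H\cap K)=\eta(H)\cap\eta(K)$.
\end{corollary}

Theorem~\ref{Th2} transfers inequalities for ranks of intersections from free groups
to surface groups. For instance, put $\barr(H)=\max(\operatorname{rank}H-1,0)$. The
Friedman--Mineyev inequality \cite{Fr}, \cite{Mi},
$$
\sum_{s\in S(H,K)}\barr(H\cap sKs^{-1})\le\barr(H)\,\barr(K),
$$
passes at once from $F_2$ to finitely generated subgroups of infinite index in a
surface group with $\chi\le-2$. For surface groups this inequality is due to
Antol\'\i n and Jaikin-Zapirain \cite{AJ}, who proved it with $L^2$-Betti numbers.
Theorem~\ref{Th1} also shows that each finitely generated subgroup of infinite index
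in the group of a closed orientable surface of genus at least 2 injects into the
group of some handlebody bounded by the surface. For single elements, see Hain
\cite{Ha}.

The hypotheses of Theorem~\ref{Th1} on index, finite generation, torsion and rank are
all needed. A nontrivial normal subgroup of $L$ meets every subgroup of finite index,
and the commutator subgroup, nontrivially, so (C1) fails for these subgroups unless
$\zeta$ is injective. Next let $H=K$ be maximal cyclic, so that $|S(H,K)|=1$. If
$G=F_2\times\ZZ/2$ and (C1) holds, then the central involution gives a second
essential double coset in $G$. Finally, let $L$ be free on $a,b$, let
$H=K=\gp{[a,b]}$, and let $\zeta$ be the inclusion into the hyperbolic surface group
$\gp{a,b,d\mid[a,b]=d^2}$. Every automorphism of $L$ takes $[a,b]$ to a conjugate of
$[a,b]^{\pm1}$, so $\eta([a,b])$ is always a square and (C2) fails.

The proof in \cite{Iv} modifies Stallings graphs. We use instead high powers of Dehn
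twists, an idea that goes back to G.~Baumslag \cite{GB}. The fact that twisting makes
$\zeta$ injective on a given {\em finite} set (Lemmas~\ref{core}--\ref{surf}) is
essentially known from the theory of limit groups, see Sela \cite{Se}, Champetier and
Guirardel \cite{CG}, and especially Guirardel, Levitt and Sklinos
\cite[Theorem~A.5]{GLS}. We prove it in the form we need, cutting the surface into
pieces of the same kinds as in \cite{CG}, \cite{GLS}. The passage from finite sets to
subgroups, and the control of all conjugating elements of $G$ required by (C2), are
carried out in Section~4. This passage relies on quasiconvexity theorems of Scott and
Swarup \cite{SS} and Mitra \cite{Mit}.

\section{Preliminaries}

Throughout, $G$ is a torsion-free hyperbolic group with a fixed Cayley graph and word
length $|\cdot|$. A path is {\em $\lambda$-quasigeodesic} if the ends of each subpath
of length $t$ are at least $t/\lambda-\lambda$ apart. We use the following standard
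facts, see \cite{BH}, \cite{CDP}.

\begin{itemize}
\item[(H1)] The centralizer $C=C(u)$ of an element $u\ne1$ is infinite cyclic and
malnormal, that is, $C\cap dCd^{-1}=1$ for $d\notin C$. Hence, for $d\notin C$, an
element of $CdC$ can be written in only one way as $z_1dz_2$ with $z_1,z_2\in C$.
\item[(H2)] The powers of $u\ne1$ form a quasigeodesic, and $C(u)$ is the stabilizer
of each of its endpoints $u^{\pm\infty}\in\partial G$.
\item[(H3)] For every $\lambda'$ there are $\lambda$ and $t$ such that a path is
$\lambda$-quasigeodesic if all its subpaths of length at most $t$ are
$\lambda'$-quasigeodesic.
\item[(H4)] The Hausdorff distance between two bi-infinite $\lambda$-quasigeodesics
with the same endpoints is bounded in terms of $\lambda$.
\item[(H5)] A finitely generated subgroup is quasiconvex if and only if it is
undistorted. If $H,K$ are quasiconvex, then $S(H,K)$ is finite, cf.\ \cite{GMRS}.
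\end{itemize}
For the last claim, note that if $1\ne x\in H\cap gKg^{-1}$, then a geodesic joining
$x^{-\infty}$ to $x^{+\infty}$ lies uniformly close to both $H$ and $gK$. Thus $HgK$
contains an element of bounded length.

Until the proof of Theorem~\ref{Th2}, $L$ is a group as in Theorem~\ref{Th1}, and in
the surface case $L=\pi_1(\Sigma)$. The group $L$ is torsion-free and hyperbolic, and
its finitely generated subgroups are quasiconvex. We need one deeper fact.
\begin{itemize}
\item[(Q)] There is an automorphism $\sigma$ of $L$ such that
$\Gamma=L\rtimes_\sigma\ZZ$ is hyperbolic and every finitely generated subgroup of
infinite index in $L$ is quasiconvex in $\Gamma$.
\end{itemize}
If $L$ is free, take $\sigma$ fully irreducible and atoroidal, see \cite{GS} for
existence. Then (Q) holds by \cite{Br} and \cite{Mit}, see also
\cite[Corollary~1.2]{DT}. In the surface case, let $\sigma$ be induced by a
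pseudo-Anosov homeomorphism, which exists since $\chi\le-2$, see \cite{Pe}. If
$\Sigma$ is orientable, (Q) holds by \cite{Th} and \cite{SS}. Otherwise we apply these
results to the orientation cover, which replaces $\Gamma$ by a subgroup of index 2.

\smallskip

We now fix a splitting of $L$. The group $L$ has generators $a,b,x_1,\dots,x_r$,
subject to no relations or to one relation $[a,b]=R(x_1,\dots,x_r)$. So $L$ is an HNN
extension of
$$
V=\gp{a,\ bab^{-1},\ x_1,\dots,x_r}
$$
with stable letter $b$ and associated subgroups $\gp a$, $\gp{bab^{-1}}$. Note that
$V$ has infinite index in $L$. Let $T$ be the Bass--Serre tree, $o$ the vertex with
stabilizer $V$, and $e$ the edge from $b^{-1}o$ to $o$. We orient the edges of $T$ as
translates of $e$. The stabilizer of $e$ is $\gp a$. As $a$ is not a proper power,
$\gp a$ is the centralizer of $a$ and is malnormal. Hence only the identity fixes two
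distinct edges.

A {\em gallery} is a finite or bi-infinite sequence of at least two elements
$p_i\in L$ such that the $p_ie$ are the consecutive edges of a geodesic in $T$. Its
{\em steps} are the elements $y_i=p_{i-1}^{-1}p_i$, which lie outside $\gp a$. Its
{\em signs} $\ep_i=\pm1$ record the direction in which the geodesic traverses $p_ie$.

Define an automorphism $\theta$ of $L$ by $\theta(v)=ava^{-1}$ for $v\in V$ and
$\theta(b)=aba$. For every step of a gallery and every $m\in\ZZ$,
\begin{equation}\label{step}
\theta^m(y_i)=a^{\ep_{i-1}m}\,y_i\,a^{\ep_im}.
\end{equation}
Indeed, the edges $e$ and $y_ie$ share a vertex, and so $y_i$ lies in $V$, $Vb$,
$b^{-1}V$ or $b^{-1}Vb$ according as $(\ep_{i-1},\ep_i)$ is $(1,-1)$, $(1,1)$,
$(-1,-1)$ or $(-1,1)$. In each case \eqref{step} follows from
$\theta^m(v)=a^mva^{-m}$ and $\theta^m(b)=a^mba^m$.

Interchanging $a$ and $b$ gives a second tree $T'$ and an automorphism $\theta'$ with
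$\theta'(b)=b$, $\theta'(a)=bab$. The subgroup $\gp a$ acts freely on $T'$.

\smallskip

Finally, we define twists. If $L$ is free, a {\em twist} is an automorphism that takes
one element $x$ of some basis to $xc$, where $c$ is a word in the other elements of the
basis, and fixes those other elements. In the surface case, a {\em twist} is an
automorphism induced by a Dehn twist along a two-sided simple closed curve missing the
base point, and $c\in L$ denotes this curve joined to the base point by a path. For a
twist $\tau$ and $w\in L$, there are $y_i\in L$ and $\ep_i=\pm1$ such that
\begin{equation}\label{tw}
\tau^m(w)=y_0\,c^{\ep_1m}\,y_1\cdots c^{\ep_km}\,y_k\qquad\text{for all }m\in\ZZ .
\end{equation}
There is one power of $c$ for each occurrence of $x^{\pm1}$ in a word representing $w$,
or for each crossing of the curve by a loop representing $w$. A {\em turn} in
\eqref{tw} is an index $0<i<k$ with $\ep_i=-\ep_{i+1}$. Let $\TT$ be the group generated
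by all twists.

\section{Six Lemmas}

In the first two lemmas, $C=\gp z$ is the centralizer of a nontrivial element of $G$ and
$D\subset G\setminus C$ is finite. We spell $z$ and the elements of $D$ by fixed geodesic
words. Lemma~\ref{big} is the well-known big powers property, and Lemma~\ref{chain} is
modeled on Olshanskii's treatment of periodic words, see \cite[Section~2]{Ol} for both.

\begin{lemma}\label{big}
There are $\lambda\ge1$ and $n_*$ such that every path labeled by
$$
z^{n_0}d_1z^{n_1}\cdots d_kz^{n_k},\qquad d_i\in D,\quad |n_i|\ge n_*\ \text{ for }0<i<k,
$$
is $\lambda$-quasigeodesic. In particular, this product has length at least
$(k+\sum|n_i|)/\lambda-\lambda$ in $G$.
\end{lemma}

\begin{proof}
Let $d\in D$ and $\ep,\ep'=\pm1$. The bi-infinite path labeled by
$\cdots z^\ep z^\ep\,d\,z^{\ep'}z^{\ep'}\cdots$ consists of two quasigeodesic rays. Their
endpoints are distinct, because by (H2) they have distinct stabilizers $C$ and
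$dCd^{-1}$. So the path is quasigeodesic. There are finitely many such labels, hence one
constant $\lambda'$ serves for all of them and for the powers of $z$. In a path as in the
statement, each subpath of length at most $n_*$ meets at most one of the $d_i$ in more
than a point, and so is $\lambda'$-quasigeodesic. Now apply (H3).
\end{proof}

An {\em $n$-chain} is a sequence $(g_i)_{i\in\ZZ}$ in $G$ such that
$g_{i+1}\in g_iz^{n_i}D$ with $|n_i|\ge n$ for all $i$.

\begin{lemma}\label{chain}
If $n$ is sufficiently large, the following hold.
\begin{itemize}
\item[(a)] Let $(g_i)$, $(g'_i)$ be $n$-chains, and let $x\in G$ and $\ell,\ell'\ge1$
satisfy $xg_i=g_{i+\ell}$ and $xg'_i=g'_{i+\ell'}$ for all $i$. Then $\ell=\ell'$, and
there is $t\in\ZZ$ such that $g_iC=g'_{i+t}C$ for all $i$.
\item[(b)] If $d\in D$ and $|n'|\ge n$, then $z^{n'}d$ generates its centralizer.
\end{itemize}
\end{lemma}

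\begin{proof}
(a) The chains define bi-infinite paths $\gamma,\gamma'$ through the $g_i$ and the $g'_i$.
By Lemma~\ref{big} they are $\lambda$-quasigeodesic, and both have endpoints
$x^{\pm\infty}$. By (H4), each vertex of either path lies within $R$ of a vertex of the
other, where $R$ does not depend on $n$. Let $\mu$ bound the lengths of $z$ and of the
elements of $D$, and let $q$ be the number of elements of $G$ of length at most $R+\mu$.
Assume that $n>\lambda(2q\mu+2R+\lambda)$.

Let $\gamma'_j$ be the part of $\gamma'$ from $g'_j$ to $g'_{j+1}$. It has length at least
$n$ and lies within $\mu$ of $g'_jC$. Fix $i$ and take $2q+1$ vertices $g_iz^s$ of $\gamma$
with consecutive exponents $s$. The vertices of $\gamma'$ within $R$ of these lie on a
subpath of length at most $\lambda(2q\mu+2R+\lambda)<n$, hence on two consecutive parts of
$\gamma'$. So, for some $j$, at least $q+1$ exponents $s$ satisfy $g_iz^sf_s\in g'_jC$ with
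$|f_s|\le R+\mu$. Two of them, $s\ne s'$, have $f_s=f_{s'}=f$. Then
$f^{-1}z^{s-s'}f\in C$, so $f\in C$ by (H1), and $g_iC=g'_jC$. By symmetry, the two chains
determine the same set of cosets of $C$.

Consecutive cosets of a chain are distinct and at distance at most $\mu$. By
Lemma~\ref{big}, cosets whose indices differ by at least 2 are at distance at least
$n/\lambda-\lambda>\mu$. Hence $g_iC=g'_{j(i)}C$ defines a bijection $j$ of $\ZZ$ that
preserves adjacency, that is, $j(i)=\pm i+t$. Since $j(i+\ell)=j(i)+\ell'$, the sign is
positive and $\ell=\ell'$.

(b) Let $g$ commute with $x=z^{n'}d$. By (a), applied to the chains $(gx^i)$ and $(x^i)$,
we have $gC=x^tC$ for some $t$. The element $x^{-t}g\in C$ commutes with $x\notin C$, so it
is trivial by (H1).
\end{proof}

For a homomorphism $\zeta:L\to G$, put
$$
N(\zeta)=\bigcap_{\ph\in\TT}\ker(\zeta\ph).
$$
This is a normal $\TT$-invariant subgroup of $L$. The next three lemmas show that it is
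trivial when $\zeta(L)$ is noncyclic.

\begin{lemma}\label{core}
Write $N=N(\zeta)$ and $M=L/N$.
\begin{itemize}
\item[(a)] Given finitely many homomorphisms $\zeta_i$ from $L$ to torsion-free hyperbolic
groups, not necessarily distinct, and elements $w_i\notin N(\zeta_i)$, there is
$\ph\in\TT$ such that $\zeta_i\ph(w_i)\ne1$ for all $i$.
\item[(b)] The group $M$ is torsion-free, and centralizers of its nontrivial elements are
abelian and malnormal.
\item[(c)] Suppose that in \eqref{tw} we have $k\ge1$, $c\notin N$, and $[y_i,c]\notin N$
for every turn $i$. Then $w\notin N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho:L\to G$ be a homomorphism, $\tau$ a twist, and $u=\rho(c)$. By \eqref{tw},
$\rho\tau^m(w)$ has the form $g_0u^{e_1m}g_1\cdots u^{e_km}g_k$, where $g_i\in G$ and
$e_i\in\ZZ$ do not depend on $m$. If $u\ne1$, shorten this expression as long as possible
by two moves: delete a power with $e_i=0$; or, if $0<i<k$ and $g_i\in C(u)$, absorb $g_i$
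into $g_{i-1}$ and merge the two adjacent powers. If some power of $u$ remains, then
$|\rho\tau^m(w)|\to\infty$ as $|m|\to\infty$ by Lemma~\ref{big}. Otherwise, and also when
$u=1$, the element $\rho\tau^m(w)$ does not depend on $m$. Therefore
\begin{equation}\label{cof}
\{m\in\ZZ\mid\rho\tau^m(w)\ne1\}\quad\text{is empty or cofinite.}
\end{equation}

(a) Concatenating lists of twists that serve for the individual $w_i$, we find twists
$\tau_1,\dots,\tau_l$ such that each set
$$
X_i=\{(m_1,\dots,m_l)\in\ZZ^l\mid\zeta_i\tau_1^{m_1}\cdots\tau_l^{m_l}(w_i)\ne1\}
$$
is nonempty. By \eqref{cof}, $X_i$ meets every line parallel to a coordinate axis in an
empty or cofinite set. Pick a point in each $X_i$. We can change the first coordinates of
these points to a common value while keeping each point in its set, then do the same with
the second coordinates, and so on. This gives a point common to all $X_i$.

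(b) A failure of one of these properties is witnessed by finitely many equalities and
inequalities between elements of $M$. By (a), they persist under some homomorphism
$M\to G$. But $G$ has all of these properties.

(c) By (a), there is $\rho=\zeta\ph$, $\ph\in\TT$, with $u=\rho(c)\ne1$ and
$\rho(y_i)\notin C(u)$ at all turns. The moves above then merge only powers of equal sign,
so some power of $u$ remains. Hence $\rho\tau^m(w)\ne1$ for large $m$.
\end{proof}

By (b), commuting nontrivial elements of $M$ have the same centralizer. In particular, an
element has the same centralizer as its nontrivial powers. If $\zeta(L)$ is noncyclic, then
it is nonabelian by (H1), and so $M$ is nonabelian.

We record a special case of (c). Suppose that $w=v_0x^{\ep_1}v_1\cdots x^{\ep_k}v_k$ with
$k\ge1$, and that a twist fixes $c$ and all $v_i$ and takes $x$ to $xc$. At a turn $i$, the
element $y_i$ of \eqref{tw} is then $v_i$ or $x^{-1}v_ix$. Thus
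\begin{equation}\label{crit}
w\notin N\quad\text{if }c\notin N\text{ and }[v_i,c],\ [x^{-1}v_ix,c]\notin N
\text{ for every turn }i.
\end{equation}

\begin{lemma}\label{free}
If $L$ is free and $\zeta(L)$ is noncyclic, then $N(\zeta)=1$.
\end{lemma}

\begin{proof}
For two elements $x,y$ of a basis, each of the changes
$$
(x,y)\to(xy,y)\to(xy,x^{-1})\to(y,x^{-1})
$$
is effected by a twist. So $\TT$ induces all permutations of any basis, up to inverting its
elements. Since $M$ is nonabelian and $N$ is $\TT$-invariant, no two elements of a basis
commute in $M$.

Fix a basis $t_1,\dots,t_n$, $n\ge3$, and put $B_j=\gp{t_1,\dots,t_j}$. We show by induction
that $B_j\cap N=1$. For $j=1$ this holds because $M$ is torsion-free. Let
$w\in B_{j+1}\setminus B_j$ and $x=t_{j+1}$. Write $w=v_0x^{\ep_1}v_1\cdots x^{\ep_k}v_k$ with
$v_i\in B_j$ and $v_i\ne1$ at all turns. It suffices to find $c$ as in \eqref{crit}.

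If $j=1$, take $c=t_3$. Each of $t_1$, $t_2^{-1}t_1t_2$ belongs to a basis together with
$t_3$, so none of their nontrivial powers commutes with $c$ in $M$. If $j\ge2$, the elements
$t_1t_2^s$, $s\in\ZZ$, of $B_j$ pairwise do not commute in $M$. At a turn, each of $v_i$,
$x^{-1}v_ix$ is nontrivial in $M$ and so commutes with at most one of them. Hence
$c=t_1t_2^s$ will do for all but finitely many $s$.
\end{proof}

\begin{lemma}\label{surf}
If $L=\pi_1(\Sigma)$ and $\zeta(L)$ is noncyclic, then $N(\zeta)=1$.
\end{lemma}

\begin{proof}
In this proof a {\em curve} is a nonseparating two-sided simple closed curve, and homology
has coefficients in $\ZZ/2$. Disjoint curves have connected complement if and only if their
classes are independent. Call a curve {\em special} if $\Sigma$ is nonorientable and the
complement of the curve is orientable. All special curves have the same class, dual to the
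orientation character. By the classification of surfaces, any two nonspecial curves are
related by a homeomorphism of $\Sigma$.

Call a pair of pants in $\Sigma$ {\em good} if its complement is connected. Its boundary
then consists of three curves with distinct classes whose sum is zero. If two disjoint
curves with independent classes are joined by a simple arc that meets them only at its
ends, then a regular neighborhood of the union is a good pair of pants.

\smallskip
{\em Step 1: no nonspecial curve lies in $N$.}
Attach $n=2-\chi\ge4$ bands to a disk, each at a pair of antipodal places. Their cores extend
along diameters to loops $t_1,\dots,t_n$, any two of which cross once, at the center. Give
the first band a half-twist if $\Sigma$ is nonorientable, and leave all other bands
untwisted. The intersection matrix of the $t_i$ has ones off the diagonal and zeros on it,
except that its first entry is 1 in the nonorientable case. This matrix is nonsingular over
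$\ZZ/2$ (in the orientable case $n$ is even). Hence the surface has one boundary circle, and
capping it off gives $\Sigma$.

The loops $t_i$ generate $L$, and $t_2$ is nonspecial because it crosses the two-sided loop
$t_3$ once. So we may take $t_2$ to be any given nonspecial curve. For $j\ge3$, the twist
along $t_j$, pushed off the base point, takes $t_2$ to a conjugate of $t_2t_j^{\pm1}$. Thus
$t_2\in N$ would imply $t_j\in N$ for all $j\ge2$, and $M$ would be cyclic.

\smallskip
{\em Step 2: no curve lies in $N$, and the group of every good pair of pants has nonabelian
image in $M$.}
Suppose that $P$ is a good pair of pants with abelian image. Denote its boundary curves by
$c_0,c_1,c_2$ so that $c_1,c_2$ are nonspecial. Choose a maximal family of disjoint curves
$c_3,\dots,c_k$ in $\Sigma\setminus P$ whose union does not separate $\Sigma\setminus P$.
Cutting $\Sigma$ along $c_1,\dots,c_k$ gives a sphere or a projective plane with holes. In the
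second case, remove a M\"obius band disjoint from $P$. We obtain a sphere with holes
$Q\supset P$.

Join a base point in $P$ to the boundary circles of $Q$ by otherwise disjoint arcs
$\alpha_1,\dots,\alpha_l$, where $\alpha_1,\alpha_2\subset P$ lead to $c_1,c_2$. Let
$d_1,\dots,d_l$ be the corresponding boundary loops. By Step~1, $d_1$ and $d_2$ are
nontrivial in $M$. Let $Z$ be their common centralizer in $M$. For $j\ge3$, take a regular
neighborhood in $Q$ of $\alpha_2\cup\alpha_j$ and the two circles at which these arcs end. Its
frontier is a two-sided circle that misses $\alpha_2$ and crosses $\alpha_1$ once. The twist
along this circle fixes $d_2$ and conjugates $d_1$ by a product $g$ of $d_2^{\pm1}$ and
$d_j^{\pm1}$. Since $N$ is $\TT$-invariant, $gd_1g^{-1}\in Z$. By malnormality $g\in Z$, and
hence $d_j\in Z$.

The group $L$ is generated by the $d_j$, by the core of the M\"obius band if there is one, and
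by one element for each $c_i$, $1\le i\le k$, which conjugates one of the two loops $d_j$
representing $c_i$ to the other or to its inverse. The core lies in $Z$ because its square
does. The element attached to $c_i$ lies in $Z$ by malnormality, provided that
$c_i\notin N$. As $M$ is nonabelian, we conclude that
\begin{equation}\label{some}
\text{one of }c_1,\dots,c_k\text{ lies in }N.
\end{equation}

If $c_0$ is special, then none of $c_1,\dots,c_k$ is, since their classes are independent and
$[c_0]=[c_1]+[c_2]$. In that case \eqref{some} contradicts Step~1. So every good pair of pants
with a special boundary curve has nonabelian image. The complement of a special curve is
orientable of positive genus, so each special curve is a boundary curve of a good pair of
pants. If the curve were in $N$, the image of these pants would be cyclic. Thus no curve lies
in $N$, and \eqref{some} is impossible for every $P$.

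\smallskip
{\em Step 3: if $P$ is a good pair of pants, or a projective plane with two holes whose
complement is connected and nonorientable, then $\pi_1(P)\cap N=1$.}
First we find a two-sided simple closed curve $\beta$ that meets $P$ in a single arc, which
cuts $P$ into an annulus. If $P$ is a pair of pants, join a point of $P$ to a point of its
complement by three otherwise disjoint arcs, one through each boundary curve. They form three
simple closed curves whose classes sum to zero, so at least one of the three is two-sided.
In the other case, $P$ is an annulus with a half-twisted band attached to one boundary circle,
and we take an arc that cuts across the band. Its ends can be joined outside $P$ by two simple
arcs that differ by a passage through a crosscap, and one of these gives a two-sided $\beta$.

One boundary curve $v$ of $P$ misses $\beta$. Put the base point on $v$. Then $\pi_1(P)$ is
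freely generated by $v$ and a simple loop $x$ that crosses $\beta$ once. The classes of $\beta$
and $v$ are independent, since $[v]\ne0$, $v\cdot x=0$ and $\beta\cdot x=1$. The twist along
$\beta$ takes $x$ to $xc$ and fixes $v$ and $c$, where $c$ is $\beta$ joined to the base point
along the second half of $x$. The element $xcx^{-1}$ is $\beta$ joined along the first half.
Hence $\gp{v,c}$ and $\gp{v,xcx^{-1}}$ are groups of good pairs of pants. By Step~2, $c$
commutes in $M$ with no nontrivial power of $v$ or of $x^{-1}vx$. So \eqref{crit} applies to
every element of $\pi_1(P)\setminus\gp v$. Also $\gp v\cap N=1$, because $v\notin N$ and $M$ is
torsion-free.

\smallskip
{\em Step 4: gluing.}
The surface $\Sigma$ can be cut along disjoint curves into pieces as in Step~3. If $\chi$ is
even, take a cycle with $-\chi$ vertices and double every second edge. This trivalent graph
stays connected when any vertex is deleted, so pairs of pants glued along it are all good. A
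suitable choice of gluings makes the surface orientable or nonorientable, as required. If
$\chi$ is odd, decompose in this way the nonorientable surface of Euler characteristic
$\chi+1$, thicken a nonspecial curve of the decomposition to an annulus, and add a crosscap
inside this annulus.

Now reglue the curves one at a time. We claim that at each stage the group of every component
meets $N$ trivially. Let a component $P$ arise from one or two earlier components by gluing
along a curve $c$, and let $1\ne w\in\pi_1(P)$. Represent $w$ by a loop in $P$ with the least
number $k$ of crossings with $c$. If $k=0$, then $w\notin N$ by induction. Otherwise consider
\eqref{tw} for the twist along $c$. For $0<i<k$, the element $y_i$ comes from the arc of the
loop between two consecutive crossings. By minimality $y_i\notin\gp c$. Since the arc lies in
an earlier component, $c$ and $y_icy_i^{-1}$ lie in one conjugate of the group of that
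component. These two elements do not commute in $L$, by (H1) and because a curve is not a
proper power. By induction they do not commute in $M$, so $[y_i,c]\notin N$. Hence $w\notin N$
by Lemma~\ref{core}(c). The last stage gives $N=1$.
\end{proof}

\begin{lemma}\label{act}
Given finitely many finitely generated subgroups $H_i$ of infinite index in $L$, there is an
automorphism $\psi$ of $L$ such that every $\psi(H_i)$ acts freely on $T$.
\end{lemma}

\begin{proof}
Let $\Gamma=\gp{L,t}$ be as in (Q), with $txt^{-1}=\sigma(x)$ for $x\in L$. It is torsion-free,
and $V$ and $H_i$ are quasiconvex in it. By (H5), only finitely many double cosets $VgH_i$ in
$\Gamma$ are essential, and each of them lies in a single coset $Lt^n$. So, for large $n$, we
have $V\cap x\sigma^n(H_i)x^{-1}=1$ for all $x\in L$ and all $i$. Take $\psi=\sigma^n$.
\end{proof}

\section{Proofs of Theorems~\ref{Th1} and~\ref{Th2}}

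Let $Y\subset L$ be finite. An element $w\in L$ is {\em $Y$-bounded} if $w\in Y\cap\gp a$ or
there is a gallery $p_0=1,p_1,\dots,p_k=w$ with all steps in $Y$. A subset of $L$ is
{\em tame} if all of its elements are $Y$-bounded for one finite set $Y$.

\begin{lemma}\label{tame}
{\rm(a)} Finite sets are tame, and so are inverses and products of tame sets.

{\rm(b)} A finitely generated subgroup $H$ that acts freely on $T$ is tame. Moreover, there is a
finite set $Y$ such that, for every $1\ne h\in H$, some bi-infinite gallery $(p_i)$ with steps in
$Y$ satisfies $hp_i=p_{i+\ell}$ for all $i$, where $\ell\ge1$.
\end{lemma}

\begin{proof}
(a) The claim for finite sets is clear, and inverses are handled by reversing galleries. It
remains to show that if $w,w'$ are $Y$-bounded, then $w^{-1}w'$ is $Y'$-bounded for a finite
$Y'$ depending only on $Y$. If $w$ or $w'$ lies in $Y\cap\gp a$, then either both do, or we
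need only multiply the first or last step of a gallery by an element of $Y^{\pm1}$.

Otherwise, let $p_0,\dots,p_k$ and $p'_0,\dots,p'_l$ be galleries from 1 to $w$ and to $w'$,
with steps $y_i,y'_i\in Y$. Let $j$ be the largest index with $p_je=p'_je$. For $i\le j$ we have
$p_i^{-1}p'_i=a^{n_i}$, and $n_0=0$. If $j\ge1$, then $y'_j=a^{-n_{j-1}}y_ja^{n_j}$, so by (H1)
the pair $(y_j,y'_j)$ determines $n_j$. Thus $a^{n_j}$ lies in a finite set $A$ that depends
only on $Y$. If $j=k=l$, then $w^{-1}w'\in A$. If not, then deleting one or both of $p_j,p'_j$
from the sequence
$$
p_k,\dots,p_j,\ p'_j,\dots,p'_l
$$
leaves a gallery from $w$ to $w'$. (Both are deleted when $p_{j+1}e$ and $p'_{j+1}e$ meet $p_je$
at the same end.) Its steps are products of at most three elements of $Y^{\pm1}\cup A$, and its
translate by $w^{-1}$ runs from 1 to $w^{-1}w'$.

(b) Let $T_H$ be the smallest subtree containing $He$. Since $H$ is finitely generated and acts
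freely, $T_H$ covers a finite graph $H\backslash T_H$. For each edge $f$ of $T_H$ choose
$p(f)\in L$ with $p(f)e=f$, so that $p(e)=1$ and $p(hf)=hp(f)$ for $h\in H$. Pairs of adjacent
edges $f,f'$ of $T_H$ form finitely many $H$-orbits, so the elements $p(f)^{-1}p(f')$ form a
finite set $Y$. The required galleries are obtained by applying $p$ to the edges of the segment
from $e$ to $he$ and to the edges of the axis of $h$.
\end{proof}

\begin{lemma}\label{inj}
For every tame set $X$ there is a finite set $Y\subset L$ with the following property. If a
homomorphism $\rho:L\to G$ is injective on $Y$, then, for all large $m$, the map $\rho\theta^m$
is injective on $X$ and takes each finitely generated subgroup $H\subset X$ that acts freely on
$T$ to a quasiconvex subgroup.
\end{lemma}

\begin{proof}
By Lemma~\ref{tame}, the elements of $X^{-1}X$ are $Y_0$-bounded for a finite $Y_0$. Let $Y$
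consist of $1$, $a$ and all $[y,a]$, $y\in Y_0$. Then $u=\rho(a)\ne1$, and the finite set
$D=\rho(Y_0\setminus\gp a)$ is disjoint from $C(u)$. The map $\rho\theta^m$ kills no nontrivial
power of $a$. Any $w\in X^{-1}X\setminus\gp a$ is the product of the $k\ge1$ steps of a gallery,
all in $Y_0$, and \eqref{step} gives
$$
\rho\theta^m(w)=u^{\ep_0m}d_1u^{2\ep_1m}d_2\cdots u^{2\ep_{k-1}m}d_ku^{\ep_km},\qquad d_i\in D.
$$
If $2m\ge\max(n_*,\lambda^2)$, then Lemma~\ref{big} yields
\begin{equation}\label{len}
|\rho\theta^m(w)|\ge(k+2m)/\lambda-\lambda\ge k/\lambda>0 .
\end{equation}
So $\rho\theta^m$ is injective on $X$. A subgroup $H$ as in the statement lies in $X^{-1}X$ and
acts freely and cocompactly on $T_H$. Hence the word length in $H$ of $w\in H$ is bounded by a
linear function of $k$, which is the distance between the midpoints of $e$ and $we$. By
\eqref{len}, $\rho\theta^m(H)$ is undistorted, and so quasiconvex.
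\end{proof}

Say that $\rho:L\to G$ is {\em adapted} to a finite set $Y\subset L$ if $\rho$ is injective on
the set $\gp aY\gp a$ and $\rho(a)$ is a nontrivial element that generates its centralizer in
$G$. We obtain adapted homomorphisms by twisting in the second tree $T'$.

\begin{lemma}\label{adapt}
Let $Y\subset L$ be finite, and let $\zeta_i$ be finitely many homomorphisms with noncyclic
images from $L$ to torsion-free hyperbolic groups. Then there is an automorphism $\alpha$ of $L$
such that every $\zeta_i\alpha$ is adapted to $Y$.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{tame} and~\ref{inj} with $T',\theta'$ in place of $T,\theta$. Since $\gp a$
acts freely on $T'$, the set $X=\gp aY\gp a$ is tame with respect to $T'$. Let $Y'$ be the finite
set that Lemma~\ref{inj} gives for $X$, enlarged by $1$ and $[a,b]$. By Lemmas~\ref{core}(a),
\ref{free} and~\ref{surf}, there is $\ph\in\TT$ such that all $\zeta_i\ph$ are injective on $Y'$.

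Put $\alpha=\ph(\theta')^m$ with $m$ large. Then each $\zeta_i\alpha$ is injective on $X$.
Moreover, $\zeta_i\alpha(a)=u^mdu^m$, where the elements $u=\zeta_i\ph(b)$ and $d=\zeta_i\ph(a)$
do not commute. This is a conjugate of $u^{2m}d$, which generates its centralizer by
Lemma~\ref{chain}(b).
\end{proof}

The next lemma, which lifts conjugating elements from $G$ to $L$, is the main step in the proof
of (C2).

\begin{lemma}\label{lift}
Let $H,K$ be finitely generated subgroups of $L$ that act freely on $T$. There is a finite set
$Y\subset L$ such that, if $\rho:L\to G$ is adapted to $Y$ and $m$ is large, then
$\eta=\rho\theta^m$ has the following property. Whenever $1\ne h\in H$, $1\ne h'\in K$ and
$g\in G$ satisfy $\eta(h)=g\eta(h')g^{-1}$, there is $x\in L$ with $\eta(x)=g$ and
$h=xh'x^{-1}$.
\end{lemma}

\begin{proof}
Let $Y$ contain 1 and the sets that Lemma~\ref{tame}(b) gives for $H$ and $K$. Put
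$u=\rho(a)=\eta(a)$ and $C=C(u)=\gp u$. Since $\rho$ is injective on $\gp aY\gp a$, the set
$D=\rho(Y\setminus\gp a)$ is disjoint from $C$. Let $m$ be so large that Lemma~\ref{chain} holds
for $C$, $D$ and $n=2m$.

Take bi-infinite galleries $(p_i)$, $(p'_i)$ with steps $y_i,y'_i\in Y$ and signs $\ep_i,\ep'_i$
such that $hp_i=p_{i+\ell}$ and $h'p'_i=p'_{i+\ell'}$, where $\ell,\ell'\ge1$. Set
$$
g_i=\eta(p_i)u^{-\ep_im},\qquad g'_i=g\,\eta(p'_i)u^{-\ep'_im}.
$$
By \eqref{step}, $g_i^{-1}g_{i+1}=u^{2\ep_im}\rho(y_{i+1})$, and similarly for the $g'_i$. So both
sequences are $2m$-chains, and $\eta(h)$ shifts them by $\ell$ and $\ell'$, respectively. By
Lemma~\ref{chain}(a), $\ell=\ell'$ and, after a shift of the indices of $(p'_i)$, we have
$g_iC=g'_iC$ for all $i$. That is, there are integers $n_i$ such that
\begin{equation}\label{match}
g\,\eta(p'_i)=\eta(p_i)u^{n_i}\qquad\text{for all }i .
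\end{equation}
Comparing consecutive indices, we get
\begin{equation}\label{comp}
\eta(y'_i)=u^{-n_{i-1}}\eta(y_i)u^{n_i}.
\end{equation}

We now lift \eqref{comp} to $L$. By \eqref{step} and \eqref{comp}, $\rho(y'_i)\in C\rho(y_i)C$.
Since $C=\rho(\gp a)$ and $\rho$ is injective on $\gp aY\gp a$, it follows that
$y'_i=a^sy_ia^t$ for some integers $s,t$. Then $\eta(y'_i)=u^s\eta(y_i)u^t$. As
$\eta(y_i)\notin C$, comparison with \eqref{comp} gives $s=-n_{i-1}$ and $t=n_i$ by (H1). Thus
$y'_i=a^{-n_{i-1}}y_ia^{n_i}$ for all $i$, which says that the element
$$
x=p_i\,a^{n_i}(p'_i)^{-1}
$$
does not depend on $i$. By \eqref{match}, $\eta(x)=g$. Also $xp'_ie=p_ie$, so both $h$ and
$xh'x^{-1}$ take $p_ie$ to $p_{i+\ell}e$ for every $i$. Only the identity fixes two distinct edges
of $T$, and therefore $h=xh'x^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Hyperbolic groups are finitely presented, so up to isomorphism of $G$ there are countably many
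tuples $(G,\zeta,H,K,E)$ as in the theorem. It suffices to find one automorphism that serves for
any given finite collection of tuples: we then enumerate all tuples and let $\ph_j$ serve for the
first $j$.

Fix such a collection, and let $\psi$ be given by Lemma~\ref{act} for all subgroups that occur in
it. If $\ph$ serves for $(G,\zeta,\psi(H),\psi(K),\psi(E))$, then $\ph\psi$ serves for
$(G,\zeta,H,K,E)$. So we may assume that all the subgroups act freely on $T$. By (H5) we may also
assume that each $E$ contains 1 and $S(H,K)$. Each set $X=HEK$ then contains $H$ and $K$, and it
is tame by Lemma~\ref{tame}.

Let $Y$ be the union of the finite sets given by Lemma~\ref{inj} for the sets $X$ and by
Lemma~\ref{lift} for the pairs $(H,K)$. By Lemma~\ref{adapt}, there is an automorphism $\alpha$
such that all the homomorphisms $\zeta\alpha$ are adapted to $Y$. We claim that
$\ph=\alpha\theta^m$ serves when $m$ is large.

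Consider one tuple, and put $\eta=\zeta\alpha\theta^m$. By Lemma~\ref{inj}, $\eta$ is injective on
$HEK$ and the subgroups $\eta(H),\eta(K)$ are quasiconvex. In particular (C1) holds. Let $s\in E$
and $\eta(h)=\eta(s)\eta(h')\eta(s)^{-1}$, where $h\in H$, $h'\in K$. The elements $hs$ and $sh'$
of $HEK$ have the same image, so $h=sh's^{-1}$. This proves the equality in (C3) for all $s\in E$.

The map in (C2) takes essential double cosets to essential ones by (C1), and it is injective
because $\eta$ is injective on $HEK$. Finally, suppose that $\eta(H)g\eta(K)$ is essential in $G$.
By Lemma~\ref{lift}, $g=\eta(x)$ for some $x\in L$ with $H\cap xKx^{-1}\ne1$. Hence the map is
surjective, and (C2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Assume (3). If $L$ is free of rank 2, then an isomorphism gives (1). In the other cases $L$ has an
epimorphism onto $F_2$ (in the surface case, the one defined by two disjoint two-sided curves with
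connected complement), and (1) follows from Theorem~\ref{Th1}. Clearly (1) implies (2).

Assume (2). Taking $H=1$, we see that $L$ maps onto $F_2$, so all abelian subgroups of $L$ have
infinite index. Taking $H$ cyclic, we see that $L$ is residually free, and hence torsion-free.
Every finitely generated subgroup of infinite index in $L$ is free, so $L$ does not contain
$\ZZ^2$. By B.~Baumslag \cite{BB}, a residually free group that does not contain $F_2\times\ZZ$ is
fully residually free. Thus $L$ is a limit group.

If $L$ is not one-ended, then by Stallings' theorem \cite{St} it is a nontrivial free product. The
factors are finitely generated and of infinite index, hence free, and so $L$ is free and
nonabelian. By Wilton \cite[Corollary~5]{Wi}, a one-ended limit group either has a finitely
generated one-ended subgroup of infinite index or is the fundamental group of a closed surface. The
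first alternative is impossible here. In the second, $\chi\le-2$, because groups of closed surfaces
with $\chi\ge0$ are virtually abelian, and all free quotients of $\gp{x,y,z\mid x^2y^2z^2=1}$ are
cyclic by Lyndon \cite{Ly}. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The group $G$ can be generated by $n$ elements if and only if there is an epimorphism
$\zeta:L\to G$. In that case, apply Theorem~\ref{Th1} with $E=\{1\}$. The resulting epimorphism
$\eta$ is conservative for $(H,K)$ and injective on $H\cup K\subset HK$, so
$\eta(H\cap K)=\eta(H)\cap\eta(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} Y. Antol\'\i n and A. Jaikin-Zapirain, {\em The Hanna Neumann conjecture for surface
groups}, Compos. Math. {\bf 158} (2022), 1850--1877.

\bibitem{BB} B. Baumslag, {\em Residually free groups}, Proc. London Math. Soc. {\bf 17} (1967),
402--418.

\bibitem{GB} G. Baumslag, {\em On generalised free products}, Math. Z. {\bf 78} (1962), 423--438.

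\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{Br} P. Brinkmann, {\em Hyperbolic automorphisms of free groups}, Geom. Funct. Anal.
{\bf 10} (2000), 1071--1089.

\bibitem{CG} C. Champetier and V. Guirardel, {\em Limit groups as limits of free groups}, Israel J.
Math. {\bf 146} (2005), 1--75.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et th\'eorie des
groupes}, Lecture Notes in Math. {\bf 1441}, Springer, 1990.

\bibitem{DT} S. Dowdall and S. J. Taylor, {\em Rank and Nielsen equivalence in hyperbolic
extensions}, arXiv:1706.02368.

\bibitem{Fr} J. Friedman, {\em Sheaves on graphs, their homological invariants, and a proof of the
Hanna Neumann conjecture}, Mem. Amer. Math. Soc. {\bf 233} (2015), no.~1100.

\bibitem{GS} S. M. Gersten and J. R. Stallings, {\em Irreducible outer automorphisms of a free
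group}, Proc. Amer. Math. Soc. {\bf 111} (1991), 309--314.

\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips and M. Sageev, {\em Widths of subgroups}, Trans. Amer.
Math. Soc. {\bf 350} (1998), 321--329.

\bibitem{GLS} V. Guirardel, G. Levitt and R. Sklinos, {\em Towers and the first-order theory of
hyperbolic groups}, arXiv:2007.14148.

\bibitem{Ha} R. Hain, {\em Handlebodies separate elements of surface groups}, arXiv:2610.40987.

\bibitem{Iv} S. V. Ivanov, {\em On rank of the join of two subgroups in a free group}, arXiv
preprint, August 2016.

\bibitem{Ly} R. C. Lyndon, {\em The equation $a^2b^2=c^2$ in free groups}, Michigan Math. J.
{\bf 6} (1959), 89--95.

\bibitem{Min} A. Minasyan, {\em On residualizing homomorphisms preserving quasiconvexity}, Comm.
Algebra {\bf 33} (2005), 2423--2463.

\bibitem{Mi} I. Mineyev, {\em Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math.
{\bf 175} (2012), 393--414.

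\bibitem{Mit} M. Mitra, {\em On a theorem of Scott and Swarup}, Proc. Amer. Math. Soc. {\bf 127}
(1999), 1625--1631.

\bibitem{WN} W. D. Neumann, {\em On intersections of finitely generated subgroups of free groups},
Lecture Notes in Math. {\bf 1456}, Springer, 1990, 161--170.

\bibitem{Ol} A. Yu. Olshanskii, {\em On residualing homomorphisms and $G$-subgroups of hyperbolic
groups}, Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

\bibitem{Pe} R. C. Penner, {\em A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math.
Soc. {\bf 310} (1988), 179--197.

\bibitem{SS} G. P. Scott and G. A. Swarup, {\em Geometric finiteness of certain Kleinian groups},
Proc. Amer. Math. Soc. {\bf 109} (1990), 765--768.

\bibitem{Se} Z. Sela, {\em Diophantine geometry over groups VII: the elementary theory of a
hyperbolic group}, Proc. London Math. Soc. {\bf 99} (2009), 217--273.

\bibitem{St} J. R. Stallings, {\em On torsion-free groups with infinitely many ends}, Ann. of Math.
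{\bf 88} (1968), 312--334.

\bibitem{Th} W. P. Thurston, {\em Hyperbolic structures on 3-manifolds, II: surface groups and
3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem{Wi} H. Wilton, {\em One-ended subgroups of graphs of free groups with cyclic edge groups},
Geom. Topol. {\bf 16} (2012), 665--683; arXiv:1102.2866.

\end{thebibliography}

\end{document}
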